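\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\cc}{\mathbb C}
\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\dom}{\mathcal D}
\newcommand{\sect}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof for the $H^\infty$ functional calculus]
{The $H^\infty$ functional calculus on the $S$-spectrum:\\ a short proof of its existence and boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the main result of Alpay, Colombo, Qian and Sabadini on the $H^\infty$ functional calculus based on the $S$-spectrum: the calculus is well defined, it obeys the product rule, and on a Hilbert space quadratic estimates make it bounded on all bounded left slice hyperholomorphic functions. One algebraic identity replaces the slice Cauchy formula and the $S$-resolvent equation. Boundedness is read off from an explicit integral for $f(T)$, with no approximation argument. The same proof covers quaternionic operators and $n$-tuples of noncommuting operators.
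\end{abstract}

\maketitle

\section{Introduction}

The $H^\infty$ functional calculus for sectorial operators on complex spaces is due to A.~McIntosh \cite{McI}, see also \cite{ADM,Haase}. Functions that decay at zero and at infinity are treated by a Cauchy integral, and functions of polynomial growth are reached by regularization. On a Hilbert space, quadratic estimates force bounded functions to give bounded operators.

\medskip
D.~Alpay, F.~Colombo, T.~Qian and I.~Sabadini \cite{ACQS} carried this theory over to quaternionic operators and to $n$-tuples of noncommuting operators. The two steps now read
\[
\psi(T)=\frac1{2\pi}\int_\Gamma S_L^{-1}(s,T)\,ds_i\,\psi(s),
\qquad f(T)=r[T]^{-1}(rf)(T),
\]
where $S_L^{-1}(s,T)$ is the left $S$-resolvent operator, $\Gamma$ lies in the plane of an imaginary unit $i$, and $r$ is a real rational function. Their main result has two parts.
\begin{itemize}
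\item[(A)] \emph{Construction} \cite[Theorems 4.9, 4.12, 5.5, 5.6 and Section 7]{ACQS}. These operators do not depend on $\Gamma$, $i$ or $r$, and they satisfy the sum and product rules.
\item[(B)] \emph{Boundedness} \cite[Theorem 6.3]{ACQS}. If $T$ and $T^*$ satisfy quadratic estimates on a Hilbert space, then $\|f(T)\|\le C\|f\|_\infty$ for all bounded left slice hyperholomorphic $f$.
\end{itemize}

In \cite{ACQS}, part (A) rests on the slice Cauchy formula, the $S$-functional calculus for unbounded operators, the $S$-resolvent equation and an accompanying integral lemma. Part (B) rests on truncated integrals and on a convergence theorem \cite[Theorem 5.8]{ACQS}, for whose proof the reader is sent to \cite{McI}. The construction was developed further in \cite{CG,CGbook,CGK,MS}. The most detailed treatment of quadratic estimates that we know in this setting is \cite{CMS}. It concerns bisectorial operators and intrinsic functions, and also proves a converse of (B). Its preparations include a convergence lemma, a density theorem and uniform bounds for truncated integrals.

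\medskip
We prove (A) and (B) with none of these tools, and without quoting the complex $H^\infty$ calculus. There are two simplifications. First, the $S$-resolvent operators are the ordinary resolvent of the complexification of $T$, with the complex unit replaced by $i$ (Lemma \ref{lem:res}). Hence
\[
\psi(T)=\sum\nolimits_A\Phi(\psi_A)\,e_A ,
\]
where the $e_A$ are the basis elements of the algebra and the $\Phi(\psi_A)$ are ordinary Cauchy integrals of scalar functions, in which $i$ does not appear. Second, for a suitable function $\eta$ the quadratic estimates make $\int_0^\infty(\eta(t\,\cdot)^2f)(T)\,dt/t$ converge weakly to a bounded operator. If we apply a regularizer to this operator, Fubini's theorem shows that, up to a constant, it solves the equation that defines $f(T)$. So nothing has to be approximated. The proof also shows that two hypotheses of \cite{ACQS} can be left out: the density of the range of $T$, and the positivity of the functions in the quadratic estimates.

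\medskip
Several ingredients come from earlier work. F.-H.~Vasilescu \cite{V1,V2} obtained the $S$-functional calculus of bounded operators by complexification. J.~Gantner \cite{G} identified the intrinsic $S$-functional calculus with a complex one, and \cite{MS2} uses this for intrinsic functions of sectorial operators. The decomposition of Lemma \ref{lem:comp} is in \cite{CGS} for quaternions, and is a form of the stem function representation, see \cite{GP}. The computation behind the complex product rule, the algebra of regularizers, and the splitting into three factors followed by the Cauchy--Schwarz inequality are classical \cite{McI,ADM,Haase}. The idea of treating an integral over $t$ at the level of functions, inside a regularized calculus, is used systematically by B.~Haak and M.~Haase \cite{HH}. Our contribution is to combine these ideas into a direct proof for unbounded operators and non-intrinsic functions.

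\medskip
The paper is organized as follows. Section \ref{sec:fun} splits slice hyperholomorphic functions into scalar components. Sections \ref{sec:S} and \ref{sec:H} prove (A), and Section \ref{sec:Q} proves (B). Section \ref{sec:n} specializes the results to $n$-tuples.

\section{Preliminaries on slice hyperholomorphic functions}\label{sec:fun}

Let $\A$ be the quaternions $\hh$ or the real Clifford algebra $\rr_n$ with anticommuting generators $e_1,\dots,e_n$ of square $-1$. We take $n\ge2$, since $\rr_1$ is the complex field. Let $(e_A)$ be the standard real basis of $\A$, with $e_\emptyset=1$, and let $|\cdot|$ be the Euclidean norm. The variable $s$ is a quaternion in the first case and a paravector $s_0+s_1e_1+\dots+s_ne_n$ in the second. The sphere $\sph$ consists of those $s$ with $\Re s=0$ and $|s|=1$; its elements have square $-1$.

We also use a separate copy $\cc=\rr+\iota\rr$ of the complex numbers. For $z=x+\iota y\in\cc$ and $i\in\sph$ we write
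\[
z_i:=x+iy .
\]
The map $z\mapsto z_i$ is a field isomorphism onto $\cc_i:=\rr+i\rr\subset\A$. For $0\le\omega<\mu\le\pi$ we put
\begin{gather*}
\Sigma_\mu=\{z\in\cc\setminus\{0\}:|\arg z|<\mu\},\qquad
\sect^0_\mu=\{z_i:z\in\Sigma_\mu,\ i\in\sph\},\\
\sect_\omega=\{z_i:z\ne0,\ |\arg z|\le\omega,\ i\in\sph\}\cup\{0\}.
\end{gather*}

\begin{definition}
A real differentiable function $f:\sect^0_\mu\to\A$ is \emph{left slice hyperholomorphic} if $\partial_yf(z_i)=i\,\partial_xf(z_i)$ for all $i\in\sph$, and \emph{right slice hyperholomorphic} if $\partial_yf(z_i)=\partial_xf(z_i)\,i$ for all $i\in\sph$. Such a function is \emph{intrinsic} if it maps $\sect_\mu^0\cap\cc_i$ into $\cc_i$ for every $i$.

The classes $\Psi_L(\sect^0_\mu)$, $\mathcal{SH}_L^\infty(\sect^0_\mu)$ and $\mathcal F_L(\sect^0_\mu)$ consist of the left slice hyperholomorphic functions with, respectively,
\begin{equation}\label{eq:bounds}
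|f(s)|\le\frac{c|s|^\alpha}{1+|s|^{2\alpha}},\qquad
\|f\|_\infty:=\sup_{\sect^0_\mu}|f|<\infty,\qquad
|f(s)|\le c(|s|^k+|s|^{-k}),
\end{equation}
for some $c,\alpha,k>0$. The subscript $R$ denotes the corresponding right classes, and $\Psi(\sect^0_\mu)$, $\mathcal F(\sect^0_\mu)$ denote the intrinsic ones. Finally, $\Psi_\cc(\Sigma_\mu)$ consists of the holomorphic functions $\Sigma_\mu\to\cc$ that satisfy the first bound in \eqref{eq:bounds}.
\end{definition}

\begin{lemma}[Components]\label{lem:comp}
Let $f$ be left slice hyperholomorphic on $\sect^0_\mu$. There are unique holomorphic functions $f_A:\Sigma_\mu\to\cc$, real on $(0,\infty)$, such that
\begin{equation}\label{eq:comp}
f(z_i)=\sum\nolimits_A f_A(z)_i\,e_A\qquad(z\in\Sigma_\mu,\ i\in\sph).
\end{equation}
They satisfy $|f_A(z)|\le\max_{i\in\sph}|f(z_i)|$. The same holds for right slice hyperholomorphic functions, with $e_A$ on the left.
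\end{lemma}

\begin{proof}
Take $j=e_1$ and put
\[
f^+(z)=\tfrac12\big(f(z_j)+f(z_{-j})\big),\qquad f^-(z)=\tfrac12\,j\big(f(z_{-j})-f(z_j)\big).
\]
The definition, with $i=\pm j$, gives $\partial_xf^+=\partial_yf^-$ and $\partial_yf^+=-\partial_xf^-$. So if $f^\pm_A$ are the real coordinates of $f^\pm$, then $f_A:=f_A^++\iota f_A^-$ is holomorphic, and
\[
|f_A(z)|^2\le|f^+(z)|^2+|f^-(z)|^2=\tfrac12\big(|f(z_j)|^2+|f(z_{-j})|^2\big).
\]
On $(0,\infty)$ we have $f^+=f$ and $f^-=0$, so there $f_A$ is real and \eqref{eq:comp} holds. Both sides of \eqref{eq:comp} are holomorphic in $z$ when $\A$ is made a complex vector space by left multiplication with $\cc_i$. The identity theorem now gives \eqref{eq:comp} on $\Sigma_\mu$, and also uniqueness. For the right case, reverse all products.
\end{proof}

In particular, the components inherit each bound in \eqref{eq:bounds}. An intrinsic function $g$ is real on $(0,\infty)$, because $\cc_{e_1}\cap\cc_{e_2}=\rr$. Hence $g_A=0$ for $A\neq\emptyset$, and we identify $g$ with $g_\emptyset$. By \eqref{eq:comp}, $(gf)_A=gf_A$ for left, and $(fg)_A=f_Ag$ for right slice hyperholomorphic $f$.

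\section{The $S$-functional calculus for operators of type $\omega$}\label{sec:S}

Let $V$ be a two-sided quaternionic Banach space or a two-sided Banach module over $\rr_n$, and let $\mathcal B(V)$ be its bounded right linear operators. In a product of operators, an element of $\A$ stands for left multiplication by that element. It need not commute with the other factors.

Let $T$ be a closed right linear operator on $V$. The $S$-resolvent set $\rho_S(T)$ consists of those $s$ for which $T^2-2\Re(s)T+|s|^2:\dom(T^2)\to V$ has an inverse $Q_s(T)\in\mathcal B(V)$. Its complement is the $S$-spectrum $\sigma_S(T)$. For $s\in\rho_S(T)$ the $S$-resolvent operators are
\[
S_L^{-1}(s,T)=Q_s(T)\bar s-TQ_s(T),\qquad S_R^{-1}(s,T)=\bar s\,Q_s(T)-TQ_s(T).
\]

\begin{definition}
Let $0\le\omega<\pi$. The operator $T$ is \emph{of type $\omega$} if it is densely defined, $\sigma_S(T)\subset\sect_\omega$, and for each $\vartheta\in(\omega,\pi]$ the quantities $|s|\,\|S_L^{-1}(s,T)\|$ and $|s|\,\|S_R^{-1}(s,T)\|$ are bounded for nonzero $s\notin\sect^0_\vartheta$.
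\end{definition}

This is \cite[Definition 4.6]{ACQS} with its misprints corrected as in the introduction of that paper: the estimates are required outside the sector.

Now regard $V$ as a real space and form its complexification $V_\cc=V\oplus\iota V$, with a complex norm that extends the norm of $V$ and induces the product topology. Real linear operators on $V$ extend complex linearly to $V_\cc$; we call them \emph{real}. Every bounded complex linear operator $X$ on $V_\cc$ can be written uniquely as $\Re X+\iota\Im X$ with $\Re X$ and $\Im X$ real. We denote by
\[
R(z)=(z-T)^{-1}
\]
the ordinary resolvent of $T$ on $V_\cc$. Since $T$ is real, $R(\bar z)$ exists whenever $R(z)$ does, and it equals $\Re R(z)-\iota\Im R(z)$.

\begin{lemma}\label{lem:res}
Let $z\in\cc$ and $i\in\sph$. Then $z_i\in\rho_S(T)$ if and only if $R(z)$ exists. In this case, for every $a\in\cc$,
\begin{equation}\label{eq:key}
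\begin{split}
S_L^{-1}(z_i,T)\,a_i&=\Re\big(aR(z)\big)+\Im\big(aR(z)\big)\,i,\\
a_i\,S_R^{-1}(z_i,T)&=\Re\big(aR(z)\big)+i\,\Im\big(aR(z)\big).
\end{split}
\end{equation}
Consequently, a densely defined $T$ is of type $\omega$ if and only if, for each $\vartheta\in(\omega,\pi]$, the resolvent exists and satisfies
\begin{equation}\label{eq:M}
\|R(z)\|\le M_\vartheta/|z|\qquad(z\ne0,\ |\arg z|\ge\vartheta)
\end{equation}
with some constant $M_\vartheta$.
\end{lemma}

\begin{proof}
On $V_\cc$ we have
\[
T^2-2xT+|z|^2=(z-T)(\bar z-T)=(\bar z-T)(z-T).
\]
If $R(z)$ exists, this real operator has the inverse $R(\bar z)R(z)$. Conversely, let it have the inverse $Q=Q_{z_i}(T)$. Then $z-T$ is surjective by the first factorization, and injective by the second, since its kernel lies in the domain of $T^2$. Thus $R(z)=(\bar z-T)Q$, which is bounded because $T$ is closed. As $Q$ and $TQ$ are real, \eqref{eq:key} follows by comparing $aR(z)=(a\bar z)Q-aTQ$ with
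\[
S_L^{-1}(z_i,T)\,a_i=Q\,(a\bar z)_i-TQ\,a_i,\qquad a_i\,S_R^{-1}(z_i,T)=(a\bar z)_i\,Q-a_i\,TQ .
\]
With $a=1$, \eqref{eq:key} bounds both $S$-resolvent operators in terms of $R(z)$. For the reverse bound, note that $\Re R(z)$ and $\Im R(z)\,i$ are half the sum and half the difference of $S_L^{-1}(z_i,T)$ and $S_L^{-1}(z_{-i},T)$.
\end{proof}

From now on $T$ is of type $\omega$ and $\omega<\theta<\mu\le\pi$. Let $\gamma_\theta$ be the boundary of $\Sigma_\theta$, run from $\infty e^{\iota\theta}$ through $0$ to $\infty e^{-\iota\theta}$. For $g\in\Psi_\cc(\Sigma_\mu)$ the integral
\[
\Phi(g):=\frac1{2\pi\iota}\int_{\gamma_\theta}g(z)R(z)\,dz
\]
converges absolutely by \eqref{eq:M}. By Cauchy's theorem it does not depend on $\theta$, and $\gamma_\theta$ may be replaced by any piecewise smooth path $\gamma$ from $\infty e^{\iota\theta}$ through $0$ to $\infty e^{-\iota\theta}$ that lies, apart from $0$, in a region $\vartheta\le|\arg z|<\mu$ with $\vartheta>\omega$. Indeed, connecting arcs of radius $\tau$ contribute $O(\min\{\tau^\alpha,\tau^{-\alpha}\})$. If $g$ is real on $(0,\infty)$, then $g(\bar z)=\overline{g(z)}$, and the two rays combine to give
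\begin{equation}\label{eq:real}
\Phi(g)=-\frac1\pi\,\Im\int_0^\infty g(\tau e^{\iota\theta})R(\tau e^{\iota\theta})e^{\iota\theta}\,d\tau .
\end{equation}
So in this case $\Phi(g)$ is real.

\begin{theorem}\label{thm:indep}
Let $i\in\sph$, let $\Gamma$ be the image under $z\mapsto z_i$ of a path $\gamma$ as above, and put $ds_i=-i\,ds$. Then
\begin{align}
\frac1{2\pi}\int_\Gamma S_L^{-1}(s,T)\,ds_i\,\psi(s)&=\sum\nolimits_A\Phi(\psi_A)\,e_A,&&\psi\in\Psi_L(\sect^0_\mu),\label{eq:L}\\
\frac1{2\pi}\int_\Gamma\psi(s)\,ds_i\,S_R^{-1}(s,T)&=\sum\nolimits_Ae_A\,\Phi(\psi_A),&&\psi\in\Psi_R(\sect^0_\mu).\label{eq:R}
\end{align}
Hence these integrals define operators $\psi(T)\in\mathcal B(V)$ that are independent of $\Gamma$ and $i$. For intrinsic $\psi$ both are equal to $\Phi(\psi)$.
\end{theorem}

\begin{proof}
For $s=z_i$, formula \eqref{eq:comp} gives $ds_i\,\psi(s)=\sum_A(\psi_A(z)\,dz/\iota)_i\,e_A$. By \eqref{eq:key}, the left side of \eqref{eq:L} is therefore
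\[
\sum\nolimits_A\big(\Re\Phi(\psi_A)+\Im\Phi(\psi_A)\,i\big)e_A ,
\]
and each $\Phi(\psi_A)$ is real by \eqref{eq:real}. The second line of \eqref{eq:key} gives \eqref{eq:R} in the same way. The integrals are right linear because the integrands are.
\end{proof}

The operator $\psi(T)$ does not change when $\psi$ is restricted to a smaller sector of angle greater than $\omega$. We therefore decrease $\mu$ when convenient, and write $\Psi_L$, $\mathcal F_L$, and so on, when its value does not matter.

Let $\mathcal R$ be the algebra of rational functions $r=p/q$ with real coefficients, where $\deg p\le\deg q$ and $q$ has no zero in $\sect_\omega$. The rational functional calculus is the algebra homomorphism $r\mapsto r[T]:=p(T)q(T)^{-1}$ from $\mathcal R$ to $\mathcal B(V)$. By partial fractions, $r$ is a polynomial in the functions $(\lambda-z)^{-1}$, where $\lambda$ runs over its poles in $\cc$, and $r[T]$ is the same polynomial in the operators $R(\lambda)$. In particular $r[T]$ commutes with every $\Phi(g)$.

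\begin{theorem}[Product rule]\label{thm:prod}
Let $g,h\in\Psi_\cc$ and $r\in\mathcal R$. Then
\begin{equation}\label{eq:prodC}
\Phi(hg)=\Phi(h)\Phi(g),\qquad\Phi(rg)=r[T]\Phi(g).
\end{equation}
Consequently, for $\psi\in\Psi$ and $\varphi\in\Psi_L$,
\begin{equation}\label{eq:prod}
(\psi\varphi)(T)=\psi(T)\varphi(T),\qquad(r\varphi)(T)=r[T]\varphi(T),
\end{equation}
and $(\varphi\psi)(T)=\varphi(T)\psi(T)$ for $\psi\in\Psi$ and $\varphi\in\Psi_R$.
\end{theorem}

\begin{proof}
Let $\lambda\notin\overline{\Sigma_\theta}$. We have $R(\lambda)R(z)=(R(z)-R(\lambda))/(\lambda-z)$, and $g(z)/(\lambda-z)$ has integral zero over $\gamma_\theta$ by Cauchy's theorem. Hence
\begin{equation}\label{eq:one}
R(\lambda)\Phi(g)=\frac1{2\pi\iota}\int_{\gamma_\theta}\frac{g(z)}{\lambda-z}\,R(z)\,dz .
\end{equation}
If $\mu$ is so small that $r$ has no pole in $\overline{\Sigma_\mu}$, repeated use of \eqref{eq:one} gives $r[T]\Phi(g)=\Phi(rg)$. Next, multiply \eqref{eq:one} by $h(\lambda)/(2\pi\iota)$ and integrate over $\lambda\in\gamma_{\theta'}$, where $\theta<\theta'<\mu$. Fubini's theorem applies because $|\lambda-z|\ge c|\lambda|$ on these paths for some $c>0$. By Cauchy's formula the integral in $\lambda$ on the right is $h(z)$, so $\Phi(h)\Phi(g)=\Phi(hg)$. The remaining statements follow by applying \eqref{eq:prodC} to each term of \eqref{eq:L} or \eqref{eq:R}.
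\end{proof}

\section{The $H^\infty$ functional calculus}\label{sec:H}

In this section $T$ is a one-to-one operator of type $\omega$.

\begin{definition}
A \emph{regularizer} of $f\in\mathcal F_L$ is a function $r\in\mathcal R$ such that $r[T]$ is injective and $rf\in\Psi_L$. We set $f(T):=r[T]^{-1}(rf)(T)$ on its natural domain. Thus, for $u,w\in V$,
\begin{equation}\label{eq:graph}
u\in\dom(f(T))\ \text{ and }\ f(T)u=w\quad\Longleftrightarrow\quad(rf)(T)u=r[T]w .
\end{equation}
\end{definition}

Regularizers always exist. Put
\[
\varrho(s)=s(1+s)^{-2}.
\]
Then $\varrho[T]=T(1+T)^{-2}$ is injective, and $|\varrho(s)|\le c\min\{|s|,|s|^{-1}\}$ on $\sect^0_\mu$ for each $\mu<\pi$. So $\varrho^m$ regularizes $f$ for every integer $m>k$, with $k$ as in \eqref{eq:bounds}. The powers of $s(1+s^2)^{-1}$ used in \cite{ACQS} serve equally well when their poles lie outside $\sect_\omega$, that is, when $\omega<\pi/2$.

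\begin{theorem}\label{thm:H}
For $f\in\mathcal F_L$, the operator $f(T)$ is closed, right linear and independent of the regularizer. For $f\in\Psi_L$ it is the operator of Theorem \ref{thm:indep}. If $f,g\in\mathcal F_L$, then $f(T)+g(T)\subset(f+g)(T)$. If moreover $f$ is intrinsic, then
\[
f(T)g(T)\subset(fg)(T),\qquad\dom\big(f(T)g(T)\big)=\dom\big((fg)(T)\big)\cap\dom\big(g(T)\big).
\]
\end{theorem}

\begin{proof}
Closedness and right linearity are clear from \eqref{eq:graph}. Let $r_1$ be a second regularizer. Applying the injective operator $r_1[T]$ and using \eqref{eq:prod}, we see that the equation $(rf)(T)u=r[T]w$ is equivalent to
\[
(r_1rf)(T)u=(r_1r)[T]w ,
\]
which is symmetric in $r$ and $r_1$. This proves independence. For $f\in\Psi_L$ we may take $r=1$.

Now let $r=\varrho^m$ regularize both $f$ and $g$. Adding the two equations \eqref{eq:graph} gives the sum rule. Let $f$ be intrinsic, $u\in\dom(g(T))$ and $w=g(T)u$. Then $r^2$ regularizes $fg$, and
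\[
(r^2fg)(T)u=(rf)(T)\,(rg)(T)u=(rf)(T)\,r[T]w=r[T]\,(rf)(T)w .
\]
So $(r^2fg)(T)u=r[T]^2v$ if and only if $(rf)(T)w=r[T]v$. By \eqref{eq:graph}, $u\in\dom((fg)(T))$ if and only if $w\in\dom(f(T))$, and then $(fg)(T)u=f(T)w$. This gives both the inclusion and the equality of domains.
\end{proof}

\begin{remark}
For left linear $T$ and $f\in\mathcal F_R$, the definition in \cite{ACQS} is $f(T)=(fr)(T)\,r[T]^{-1}$. With left linear operators written to the right of their arguments, this is the definition above over the opposite algebra of $\A$. That algebra has the same generators and relations, so Theorem \ref{thm:H} applies. If the formula is read instead as an ordinary composition, its domain is the range of $r[T]$, which in general depends on $r$; see \cite[Remark 7.2.2]{CGbook} and \cite{CMSr}.
\end{remark}

\section{Quadratic estimates and boundedness of the calculus}\label{sec:Q}

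Let $V$ now be a quaternionic Hilbert space, made two-sided by any choice of Hilbert basis, or a two-sided Hilbert module over $\rr_n$. Its inner product satisfies $\langle ua,v\rangle=\langle u,v\rangle a$ for $a\in\A$, and $(u,v):=\Re\langle u,v\rangle$ makes $V$ a real Hilbert space with the same norm. The numbers $(ue_A,v)$ determine $\langle u,v\rangle$, so a right linear operator has the same adjoint for both inner products. We give $V_\cc$ its Hilbert norm, and we write $\psi_t(s)=\psi(ts)$ for $t>0$.

\begin{lemma}\label{lem:adj}
If $T$ is of type $\omega$, then so are $tT$ and $tT^*$ for $t>0$. For $\psi\in\Psi$ we have $\psi(tT)=\psi_t(T)$ and $\psi(tT^*)=\psi_t(T)^*$.
\end{lemma}

\begin{proof}
The operators $tT$ and $T^*$ are closed and densely defined. Their resolvents on $V_\cc$ are $t^{-1}R(z/t)$ and $R(\bar z)^*=(\Re R(z))^*+\iota(\Im R(z))^*$, so they are of type $\omega$ by Lemma \ref{lem:res}. Inserting these resolvents in \eqref{eq:real} gives $\psi(tT)=\psi_t(T)$ and $\psi(T^*)=\psi(T)^*$. Apply the statements about the adjoint to $tT$.
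\end{proof}

\begin{theorem}\label{thm:main}
Let $0\le\omega<\mu\le\pi$ and let $T$ be a one-to-one right linear operator of type $\omega$ on $V$. Suppose that there are nonzero functions $\psi,\widetilde\psi\in\Psi(\sect^0_\mu)$ and constants $\beta,\widetilde\beta>0$ for which the quadratic estimates
\[
\int_0^\infty\|\psi(tT)u\|^2\,\frac{dt}t\le\beta^2\|u\|^2,\qquad
\int_0^\infty\|\widetilde\psi(tT^*)u\|^2\,\frac{dt}t\le\widetilde\beta^{\,2}\|u\|^2
\]
hold for all $u\in V$. Then there is a constant $C$ such that
\[
f(T)\in\mathcal B(V)\quad\text{and}\quad\|f(T)\|\le C\|f\|_\infty\qquad\text{for all }f\in\mathcal{SH}_L^\infty(\sect^0_\mu).
\]
\end{theorem}

\begin{proof}
Fix $\theta\in(\omega,\mu)$, put $\eta=\psi\widetilde\psi$, and let
\[
\kappa=\int_0^\infty\eta(t)^2\,\frac{dt}t,\qquad K=\frac{M_\theta}{2\pi}\int_{\gamma_\theta}|\eta(z)|\,\frac{|dz|}{|z|}.
\]
On $(0,\infty)$ the function $\eta$ is real and, by the identity theorem, not identically zero. So $\kappa>0$. The function $z\mapsto\int_0^\infty\eta(tz)^2\,dt/t$ is holomorphic on $\Sigma_\mu$ and equals $\kappa$ for $z>0$, hence everywhere. Also, $\int_0^\infty|\eta(tz)|^2\,dt/t$ is a finite constant for $z\in\gamma_\theta\setminus\{0\}$. Fubini's theorem therefore gives
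\begin{equation}\label{eq:cal}
\int_0^\infty\Phi(\eta_t^2g)\,\frac{dt}t=\kappa\,\Phi(g)\qquad(g\in\Psi_\cc(\Sigma_\nu),\ \theta<\nu\le\mu).
\end{equation}

Let $f\in\mathcal{SH}_L^\infty(\sect^0_\mu)$. By \eqref{eq:L} and \eqref{eq:prodC},
\begin{equation}\label{eq:three}
(\eta_t^2f)(T)=\sum\nolimits_A\widetilde\psi_t(T)\,\Phi(\eta_tf_A)\,\psi_t(T)\,e_A .
\end{equation}
This operator depends continuously on $t$, by dominated convergence. Since $|f_A|\le\|f\|_\infty$ and $|dz|/|z|$ is invariant under dilations, \eqref{eq:M} gives $\|\Phi(\eta_tf_A)\|\le K\|f\|_\infty$. Put $N=\sum_A\|e_A\|_{\mathcal B(V)}$, which is $4$ in the quaternionic case. By Lemma \ref{lem:adj} and the Cauchy--Schwarz inequality,
\begin{align*}
\int_0^\infty\big|\big((\eta_t^2f)(T)u,v\big)\big|\,\frac{dt}t
&\le K\|f\|_\infty\sum\nolimits_A\int_0^\infty\|\psi(tT)e_Au\|\,\|\widetilde\psi(tT^*)v\|\,\frac{dt}t\\
&\le NK\beta\widetilde\beta\,\|f\|_\infty\|u\|\,\|v\|.
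\end{align*}
The Riesz representation theorem yields a real linear operator $B$ on $V$ such that
\begin{equation}\label{eq:B}
(Bu,v)=\frac1\kappa\int_0^\infty\big((\eta_t^2f)(T)u,v\big)\,\frac{dt}t,\qquad
\|B\|\le\frac{NK\beta\widetilde\beta}{\kappa}\,\|f\|_\infty .
\end{equation}

It remains to identify $B$. Replace $v$ by $\varrho[T]^*v$ in \eqref{eq:B}. Using first \eqref{eq:prod}, and then \eqref{eq:cal} for each component $g=\varrho f_A$, we find
\[
(\varrho[T]Bu,v)=\frac1\kappa\int_0^\infty\big((\eta_t^2\varrho f)(T)u,v\big)\,\frac{dt}t=\big((\varrho f)(T)u,v\big).
\]
Thus $(\varrho f)(T)u=\varrho[T]Bu$ for every $u\in V$. Since $\varrho$ regularizes $f$, \eqref{eq:graph} says that $\dom(f(T))=V$ and $f(T)=B$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 6.3]{ACQS}, where $\A=\hh$, the range of $T$ is assumed dense, and $\psi$, $\widetilde\psi$ are positive on $(0,\infty)$. The position of $e_A$ in \eqref{eq:three} matters. For non-intrinsic $f$ the operators $(\eta_tf)(T)$ and $\psi(tT)$ need not commute, so the complex computation cannot be copied as it stands. This is why we apply the first quadratic estimate to the vectors $e_Au$.
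\end{remark}

\section{The case of $n$-tuples}\label{sec:n}

Let $T_0,\dots,T_n$ be linear operators, not necessarily commuting, on a real Banach space $W$. The paravector operator $T=T_0+e_1T_1+\dots+e_nT_n$ is right linear on the two-sided module $V=W\otimes\rr_n$. Every $X\in\mathcal B(V)$ has the form $\sum_AX_Ae_A$ with bounded operators $X_A$ on $W$, and the norm $\sum_A\|X_A\|$ used in \cite[Section 7]{ACQS} is equivalent to the operator norm. The two notions of type $\omega$ therefore agree.

Hence Theorems \ref{thm:indep}, \ref{thm:prod} and \ref{thm:H}, with $\A=\rr_n$, give the $S$-functional calculus and the $H^\infty$ functional calculus of $(T_0,\dots,T_n)$, together with their sum and product rules. An $n$-tuple corresponds to $T_0=0$. If $W$ is a Hilbert space, then $V$ is a Hilbert module with $\langle u,v\rangle=\sum_{A,A'}(u_A,v_{A'})_W\,e_{A'}^{-1}e_A$, and Theorem \ref{thm:main} applies as well.

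\begin{thebibliography}{99}

\bibitem{ADM} D. Albrecht, X. Duong, A. McIntosh, \emph{Operator theory and harmonic analysis}, Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{34} (1996), 77--136.

\bibitem{ACQS} D. Alpay, F. Colombo, T. Qian, I. Sabadini, \emph{The $H^\infty$ functional calculus based on the $S$-spectrum for quaternionic operators and for $n$-tuples of noncommuting operators}, arXiv:1511.07629 (2015).

\bibitem{CG} F. Colombo, J. Gantner, \emph{An application of the $S$-functional calculus to fractional diffusion processes}, arXiv:1803.10528 (2018).

\bibitem{CGbook} F. Colombo, J. Gantner, \emph{Quaternionic closed operators, fractional powers and fractional diffusion processes}, Oper. Theory Adv. Appl. 274, Birkh\"auser, 2019.

\bibitem{CGK} F. Colombo, J. Gantner, D. P. Kimsey, \emph{Spectral theory on the $S$-spectrum for quaternionic operators}, Oper. Theory Adv. Appl. 270, Birkh\"auser, 2018.

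\bibitem{CGS} F. Colombo, J. O. Gonz\'alez-Cervantes, I. Sabadini, \emph{The C-property for slice regular functions and applications to the Bergman space}, arXiv:1406.5586.

\bibitem{CMS} F. Colombo, F. Mantovani, P. Schlosser, \emph{Quadratic estimates for the $H^\infty$-functional calculus of bisectorial Clifford operators}, arXiv:2506.16783 (2025).

\bibitem{CMSr} F. Colombo, F. Mantovani, P. Schlosser, \emph{The $H^\infty$-functional calculus for right slice hyperholomorphic functions and right linear Clifford operators}, arXiv:2505.02783 (2025).

\bibitem{G} J. Gantner, \emph{Operator theory on one-sided quaternionic linear spaces: intrinsic $S$-functional calculus and spectral operators}, Mem. Amer. Math. Soc. (2020); arXiv:1803.10524.

\bibitem{GP} R. Ghiloni, A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.

\bibitem{HH} B. H. Haak, M. Haase, \emph{Square function estimates and functional calculi}, arXiv:1311.0453 (2013).

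\bibitem{Haase} M. Haase, \emph{The functional calculus for sectorial operators}, Oper. Theory Adv. Appl. 169, Birkh\"auser, 2006.

\bibitem{MS} F. Mantovani, P. Schlosser, \emph{The $H^\infty$-functional calculus for bisectorial Clifford operators}, arXiv:2409.07249 (2024).

\bibitem{MS2} F. Mantovani, P. Schlosser, \emph{Spectral projectors of bisectorial Clifford operators and applications to the generalized gradient}, arXiv:2609.26382 (2026).

\bibitem{McI} A. McIntosh, \emph{Operators which have an $H^\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem{V1} F.-H. Vasilescu, \emph{Spectrum and analytic functional calculus in real and quaternionic frameworks}, arXiv:2003.05263 (2020).

\bibitem{V2} F.-H. Vasilescu, \emph{Spectrum and analytic functional calculus for Clifford operators via stem functions}, arXiv:2008.07161 (2020).

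\end{thebibliography}
\end{document}
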